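\documentclass[12pt,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsthm,amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem*{rem*}{Remark}

\newcommand{\DD}{\mathbb{D}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\dd}{\,{\rm d}}

\begin{document}

\title[Differentiation in model spaces via Green's formula]
{Differentiation from model spaces \\ to Bergman spaces via Green's formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Baranov and Zarouf described the inner functions $\Theta$ for which
differentiation maps the model space $K_\Theta$, with the $BMOA$-norm,
boundedly into the Bergman space $A_p(\alpha)$. We give a short self-contained
proof of their theorem, based on the fact that $1-|\Theta|^2$ is the Green
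potential of $|\Theta'|^2$. Peller's inequality for $1<p<\infty$ follows in one
line. We also show that the criterion $\Theta'\in A_p(\alpha)$ fails for
$\alpha=p-1$, $1<p<2$, the only parameters not covered by the original proof.
\end{abstract}
\maketitle

\section{Introduction and notations}

Peller's inequality \cite{Pel} bounds a Besov norm of a rational function by
its $BMOA$-norm and its degree. A.~Baranov and R.~Zarouf \cite{BZ} extended it
to a theorem on the differentiation operator acting from an arbitrary model
space to a weighted Bergman space. Their proof starts from a simple pointwise
bound for derivatives and then uses three separate results on inner functions:
a generalization of an estimate of E.M.~Dyn'kin \cite{Dyn}, the theorem of
P.R.~Ahern, I.E.~Verbitsky and A.~Gluchoff \cite{Ahe1,Ahe2,Ver,Glu}, and the
theorem of J.~Arazy, S.D.~Fisher and J.~Peetre \cite{AFP}. In this note we
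replace all three by one inequality, which is proved by Green's formula and one
application of H\"older's inequality.

\subsection{Spaces of analytic functions}

Let $A$ and $m$ be the normalized Lebesgue measures on the unit disc $\DD$ and
the unit circle $\TT$. Put
\[
\rho(z)=1-|z|^2,\qquad b_\lambda(z)=\frac{\lambda-z}{1-\overline{\lambda}z}.
\]
For $1\le p<\infty$ and $\alpha>-1$, the Bergman space $A_p(\alpha)$ consists
of the analytic functions in $L^p(\rho^\alpha\dd A)$. It is convenient to use
the measures
\[
{\rm d}\mu_s=\rho^{-1-s}\dd A,\qquad s\in\mathbb{R},
\]
and to write $\|\cdot\|_{p,s}$ for the norm in $L^p(\mu_s)$. Norms are allowed
to be infinite. The measure $\mu_1$ is M\"obius invariant, and
\begin{equation}\label{dict}
\|f'\|_{A_p(\alpha)}=\|\rho f'\|_{p,s},\qquad s=p-1-\alpha .
\end{equation}
The condition $\alpha>-1$ means that $s<p$.

Let $P_+$ be the orthogonal projection of $L^2(\TT)$ onto the Hardy space
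$H^2$. As in \cite{BZ}, we use the norm
\[
\|f\|_{BMOA}=\inf\{\|g\|_\infty:\ g\in L^\infty(\TT),\ P_+g=f\}.
\]
Thus $\|f\|_{H^2}\le\|f\|_{BMOA}\le\|f\|_\infty$.

\subsection{Model spaces}

For an inner function $\Theta$, the model space
$K_\Theta=H^2\ominus\Theta H^2$ has the reproducing kernel
\[
k_\lambda^\Theta(z)=
\frac{1-\overline{\Theta(\lambda)}\Theta(z)}{1-\overline{\lambda}z}.
\]
The space $K_{z\Theta}$ contains both $K_\Theta$ and $\Theta$. The dimension of
$K_\Theta$ is finite exactly when $\Theta$ is a finite Blaschke product
(possibly constant). If $B=b_{\lambda_1}\cdots b_{\lambda_n}$, then $K_B$
consists of the fractions $P/\prod_j(1-\overline{\lambda_j}z)$, where $P$ is a
polynomial of degree less than $n$. See \cite{Nik} for these basic facts.

Throughout, we write
\[
u=1-|\Theta|^2,\qquad h=\rho\,|\Theta'|.
\]
By the Schwarz--Pick lemma, $0\le h\le u\le1$.

\section{Main results}

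\subsection{Main ingredients}

We keep from \cite{BZ} the pointwise bound $\rho|f'|\le\|f\|_{BMOA}\,u$ for
$f\in K_\Theta$ and the test function $(\Theta-\Theta(0))/z$. Each takes a few
lines, which we include. The change is in the treatment of $u$. In \cite{BZ} the
norm of $u$ is estimated by that of $h$, by means of Hardy's inequality on the
radii. We estimate it by the norm of the \emph{smaller} function $h^2$. Since
$h\le u$, this allows us to halve the exponent with which $h$ is integrable.
Descending to the exponent $1$ gives case $(b)$ of the theorem below, and
descending to the exponent $2$ gives case $(c)$.

\subsection{Statements}

\subsubsection{Boundedness of the differentiation operator}

Let $D$ denote the operator $f\mapsto f'$ from $K_\Theta\cap BMOA$, with the
$BMOA$-norm, to $A_p(\alpha)$. The following is \cite[Theorem 2.2]{BZ}, with
explicit constants.

\begin{thm}\label{main}
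Let $\Theta$ be an inner function, $1<p<\infty$ and $\alpha>-1$. In each of the
following cases, $D$ is bounded if and only if $\Theta'\in A_p(\alpha)$.

$(a)$ If $\alpha>p-1$, or if $\alpha=p-1$ and $p\ge2$, then $D$ is always
bounded.

$(b)$ If $p-2<\alpha<p-1$, then $D$ is bounded if and only if
$\Theta'\in A_1(\alpha-p+1)$.

$(c)$ If $\alpha\le p-2$, then $D$ is bounded if and only if $\Theta$ is a
finite Blaschke product.

Moreover, in cases $(b)$ and $(c)$,
\begin{equation}\label{norm}
\|\Theta'\|_{A_p(\alpha)}-\frac{2}{(1+\alpha)^{1/p}}\le\|D\|\le
\frac{p^2}{(1+\alpha)(p-1-\alpha)}\,\|\Theta'\|_{A_p(\alpha)} .
\end{equation}
\end{thm}

The three cases leave out the parameters $\alpha=p-1$, $1<p<2$. In \cite{BZ} the
equivalence with $\Theta'\in A_p(\alpha)$ is stated without excluding them, but
the proof of sufficiency given there does not apply to them. For these
parameters the condition is still necessary (see Subsection \ref{nec}), but it
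is not sufficient.

\begin{prop}\label{endpoint}
Let $1<p<2$ and $\alpha=p-1$. There is a Blaschke product $\Theta$ such that
$\Theta'\in A_p(\alpha)$ and $D$ is unbounded.
\end{prop}

\subsubsection{Peller type inequalities}

The applications to rational functions need no further estimates of Blaschke
products.

\begin{cor}\label{peller}
Let $f=P/\prod_{j=1}^n(1-\overline{\lambda_j}z)$, where $\lambda_j\in\DD$ and
$P$ is a polynomial of degree at most $n$, and let
$B=b_{\lambda_1}\cdots b_{\lambda_n}$. For $1<p<\infty$ and $-1<\alpha<p-1$,
\begin{align}
\|f'\|_{A_p(\alpha)}&\le\frac{p^2}{(1+\alpha)(p-1-\alpha)}\,
\|B'\|_{A_p(\alpha)}\|f\|_{BMOA},\label{pel1}\\
\|f'\|_{A_p(p-2)}&\le\frac{p^2}{p-1}\,n^{1/p}\,\|f\|_{BMOA}.\label{pel2}
\end{align}
\end{cor}

Inequality \eqref{pel2} is Peller's. Inequality \eqref{pel1} is
\cite[Theorem 2.3]{BZ} with a different constant, which is smaller than the one
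stated there when $p\le2(1+\alpha)$, though not for all parameters.

\subsubsection{A Dyn'kin type estimate}

Theorem \ref{main} and Corollary \ref{peller} come from the following
inequality.

\begin{thm}\label{key}
Let $\Theta$ be an inner function, $1\le q<\infty$ and $0<s<q$. Then
\begin{equation}\label{keyineq}
\|u\|_{q,s}\le\frac{q^2}{s(q-s)}\,\|h^2\|_{q,s}.
\end{equation}
\end{thm}

\begin{rem*}
1. The closest earlier argument is that of A.~Aleman and D.~Vukoti\'c
\cite[proof of Theorem 2]{AV}. They apply Green's formula to powers of
$1-|B|^2$ and integrate against a weight, which is in essence the case $q=1$ of
\eqref{keyineq}. Our passage to $q>1$ is the classical Schur test. Up to the
constant, \eqref{keyineq} can also be viewed as a case of the description of
Besov spaces of smoothness less than $1/2$ by Garsia type norms; see
K.M.~Dyakonov \cite{Dya2}. So we claim no novelty for the inequality as such.
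Our point is that it has a very short proof and settles all parts of $(b)$ and
$(c)$ at once. By contrast, the proofs in \cite{AV,RS} that the exponent can be
changed as in $(b)$ use Frostman's theorem and two-sided estimates in terms of
the zeros of the Frostman shifts of $\Theta$.
\smallskip

2. Dyakonov \cite{Dya1} (see also \cite[Section 4]{Dya3}) has another way of
passing from $\Theta\in X$ to $K_\Theta\cap BMOA\subset X$. It applies to
spaces $X$ on which Toeplitz operators with bounded coanalytic symbols act
boundedly. To obtain Theorem \ref{main} in that way one needs this property of
Besov spaces and, for $(b)$ and $(c)$, the same theorems on inner functions as
in \cite{BZ}.
\end{rem*}

Theorem \ref{key} is proved in Section \ref{s:key} and Theorem \ref{main} in
Section \ref{s:main}. Corollary \ref{peller} is deduced in Section \ref{s:pel}.
Section \ref{s:end}, which is independent of the others, contains the example
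of Proposition \ref{endpoint}.

\section{Proof of the Dyn'kin type estimate}\label{s:key}

Consider the invariant Laplacian $L=-\rho^2\partial\overline{\partial}$ and the
Green operator
\[
G\varphi(z)=\int_\DD\log\frac{1}{|b_z(w)|^2}\;\varphi(w)\dd\mu_1(w),
\qquad\varphi\ge0,
\]
whose kernel is positive and symmetric. If $v\in C^2(\DD)$ is bounded, has
nontangential limit $0$ a.e.\ on $\TT$, and satisfies $Lv\ge0$, then $v=G(Lv)$.
At the origin this follows by letting $r\to1$ in Green's formula
\[
v(0)=\int_\TT v(r\zeta)\dd m(\zeta)
+\int_{|w|<r}\log\frac{r^2}{|w|^2}\;Lv(w)\dd\mu_1(w),
\]
and at a point $z$ it follows by passing to $v\circ b_z$.

\begin{proof}[Proof of Theorem \ref{key}]
For $0<a<1$, differentiation gives
\[
Lu=h^2,\qquad L\rho^a=a(1-a|z|^2)\rho^a\ge a(1-a)\rho^a .
\]
Take $a=s/q$ and $C=\frac1{a(1-a)}=\frac{q^2}{s(q-s)}$. The formula $v=G(Lv)$,
applied to $u$, $\rho^a$ and $\rho^{1-a}$, yields
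\[
u=G(h^2),\qquad G(\rho^a)\le C\rho^a,\qquad G(\rho^{1-a})\le C\rho^{1-a}.
\]
Since $a(q-1)=s-a$, H\"older's inequality gives
\[
u^q\le\big(G(\rho^a)\big)^{q-1}\,G(h^{2q}\rho^{a-s})
\le C^{q-1}\rho^{s-a}\,G(h^{2q}\rho^{a-s}).
\]
We integrate against ${\rm d}\mu_s=\rho^{1-s}\dd\mu_1$ and use the symmetry of
the kernel:
\begin{align*}
\int_\DD u^q\dd\mu_s
&\le C^{q-1}\int_\DD\rho^{1-a}\,G(h^{2q}\rho^{a-s})\dd\mu_1\\
&=C^{q-1}\int_\DD G(\rho^{1-a})\,h^{2q}\rho^{a-s}\dd\mu_1
\le C^q\int_\DD h^{2q}\dd\mu_s.\qedhere
\end{align*}
\end{proof}

\begin{cor}\label{indep}
Let $s>0$. The condition $h\in L^q(\mu_s)$ is the same for all finite $q$ such
that $q\ge1$ and $q>s$.
\end{cor}

\begin{proof}
Since $h\le1$, the condition passes from any exponent to all larger ones. Since
$h\le u$, it passes from $2q$ to $q$ by \eqref{keyineq}, and hence from $2^kq$
to $q$ for every $k\ge1$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{s:main}

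\subsection{Two facts on reproducing kernels}

The first statement below is the pointwise bound of \cite{BZ}. The second is
classical.

\begin{lem}
For every inner function $\Theta$,
\begin{gather}
\rho|f'|\le\|f\|_{BMOA}\,u,\qquad f\in K_{z\Theta}\cap BMOA,\label{point}\\
\int_\DD h^2\dd\mu_1=\dim K_\Theta.\label{dim}
\end{gather}
\end{lem}

\begin{proof}
Let $f=P_+g$ with $g\in L^\infty(\TT)$. The Cauchy kernel for $f'(\lambda)$,
namely $z(1-\overline{\lambda}z)^{-2}$, differs from $z(k^\Theta_\lambda)^2$ by
an element of $z\Theta H^2$. Hence
\[
|f'(\lambda)|=|\langle f,z(k_\lambda^\Theta)^2\rangle|
=|\langle g,z(k_\lambda^\Theta)^2\rangle|
\le\|g\|_\infty\|k_\lambda^\Theta\|_{H^2}^2
=\|g\|_\infty\frac{u(\lambda)}{\rho(\lambda)},
\]
which gives \eqref{point}. Next, let $\Theta=\sum c_nz^n$ and let $(e_j)$ be an
orthonormal basis of $K_\Theta$. Then $\sum|e_j|^2=u/\rho$ and
$\sum|c_n|^2=1$, so
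\[
\sum_j\int_\TT|e_j(r\zeta)|^2\dd m(\zeta)=\sum_n|c_n|^2\,\frac{1-r^{2n}}{1-r^2}.
\]
As $r\to1$, the left side increases to $\dim K_\Theta$ and the right side to
$\sum n|c_n|^2=\int_\DD|\Theta'|^2\dd A=\int_\DD h^2\dd\mu_1$.
\end{proof}

\subsection{The left-hand inequality in \eqref{norm}}\label{nec}

The function $f=P_+(\overline{z}\Theta)=(\Theta-\Theta(0))/z$ lies in
$K_\Theta$ and satisfies $\|f\|_{BMOA}\le1$ and $\|f\|_\infty\le2$. From
$\Theta'=zf'+f$ we get
\[
\|\Theta'\|_{A_p(\alpha)}\le\|D\|+2(1+\alpha)^{-1/p}.
\]
This holds for all $p$ and $\alpha$. So the condition $\Theta'\in A_p(\alpha)$
is always necessary for $D$ to be bounded.

\subsection{The right-hand inequality in \eqref{norm}}

From now on $s=p-1-\alpha$. In cases $(b)$ and $(c)$ we have $0<s<p$. By
\eqref{dict}, \eqref{point} and Theorem \ref{key}, every
$f\in K_{z\Theta}$ with $\|f\|_{BMOA}\le1$ satisfies
\begin{equation}\label{upper}
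\|f'\|_{A_p(\alpha)}\le\|u\|_{p,s}\le\frac{p^2}{s(p-s)}\,\|h^2\|_{p,s}
\le\frac{p^2}{s(p-s)}\,\|\Theta'\|_{A_p(\alpha)},
\end{equation}
where the last step uses $h^2\le h$. This completes the proof of \eqref{norm}.
In cases $(b)$ and $(c)$, therefore, $D$ is bounded if and only if
$\Theta'\in A_p(\alpha)$, that is, if and only if $h\in L^p(\mu_s)$.

\subsection{The three cases}

$(a)$ This case is standard. Let $f\in K_\Theta$ and $\|f\|_{BMOA}\le1$, so
that $\rho|f'|\le1$ by \eqref{point}. If $s<0$, then $\mu_s$ is finite and $D$
is bounded. If $s=0$ and $p\ge2$, then
\[
\|\rho f'\|_{p,0}^p\le\int_\DD\rho|f'|^2\dd A
=\sum_n\frac{n}{n+1}|\widehat f(n)|^2\le1 .
\]
In both situations $\Theta'\in A_p(\alpha)$ by Subsection \ref{nec}.
\smallskip

$(b)$ Here $0<s<1$. By Corollary \ref{indep}, $h\in L^p(\mu_s)$ if and only if
$h\in L^1(\mu_s)$. The latter means that $\Theta'\in A_1(-s)=A_1(\alpha-p+1)$.
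\smallskip

$(c)$ Here $s\ge1$, so $\mu_1\le\mu_s$. If $h\in L^p(\mu_s)$, then
$h\in L^p(\mu_1)$, and so $h\in L^2(\mu_1)$ by Corollary \ref{indep}. By
\eqref{dim}, $\Theta$ is a finite Blaschke product. Conversely, the derivative
of a finite Blaschke product is bounded and thus belongs to $A_p(\alpha)$. \qed

\section{Proof of the Peller type inequalities}\label{s:pel}

The function $f$ of Corollary \ref{peller} lies in $K_{zB}$, so \eqref{pel1} is
\eqref{upper} with $\Theta=B$. For \eqref{pel2}, take $s=1$ in the first two
inequalities of \eqref{upper} and note that
$\|h^2\|_{p,1}^p\le\int_\DD h^2\dd\mu_1=n$ by \eqref{dim}. \qed

\section{Remarks on the case $\alpha=p-1$, $1<p<2$}\label{s:end}

In this section $1<p<2$, and $\|\cdot\|$ is the norm of $A_p(p-1)$. We use the
fact, known from the work of S.A.~Vinogradov \cite{Vin}, that $\|F'\|=\infty$
for some $F\in H^\infty$. To see this, take $(v_j)\in\ell^2\setminus\ell^p$.
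For every square summable sequence $(v_j)$ there is $F\in H^\infty$ with
$\widehat F(2^j)=v_j$ for all $j\ge1$; see \cite{Fou}. If
$2^{-j-1}<1-r<2^{-j}$, the $L^p$-mean of $F'$ on the circle $|z|=r$ is at least
$2^j|v_j|r^{2^j-1}\ge2^j|v_j|/e$. Summing over these annuli, we obtain
$\|F'\|^p\ge c\sum|v_j|^p=\infty$ with some $c>0$. Fatou's lemma, applied to
the Fej\'er means of $F$, now gives
\begin{equation}\label{poly}
\sup\{\|Q'\|:\ Q\text{ is a polynomial},\ \|Q\|_\infty\le1\}=\infty .
\end{equation}

\begin{proof}[Proof of Proposition \ref{endpoint}]
Let $B(z)=b_r(z^n)$, where $0<r<1$ and $n\ge1$. In polar coordinates,
\[
\int_\DD|B'|\dd A=\int_0^1\frac{(1-r^2)\,nt^{n-1}}{1-r^2t^{2n}}\,2t\dd t
\le2\int_0^1\frac{1-r^2}{1-r^2x^2}\dd x=:\varepsilon(r).
\]
The bound does not depend on $n$, and $\varepsilon(r)\to0$ as $r\to1$. Fix
$r_k\in(0,1)$ such that $\sum(1-r_k)<\infty$ and $\sum\varepsilon(r_k)<\infty$.

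By \eqref{poly}, there are polynomials $Q_k$ with $\|Q_k\|_\infty\le1-r_k$ and
$\|Q_k'\|>k$. As $n\to\infty$, the functions $Q_k/(1-r_kz^n)$ tend to $Q_k$
locally uniformly in $\DD$. By Fatou's lemma we can choose $n_k>\deg Q_k$ so
that
\[
f_k=\frac{Q_k}{1-r_kz^{n_k}}\qquad\text{satisfies}\qquad\|f_k'\|>k .
\]
Put $B_k(z)=b_{r_k}(z^{n_k})$. Then $f_k\in K_{B_k}$ and
$\|f_k\|_{BMOA}\le\|f_k\|_\infty\le1$.

Since $B_k(0)=r_k$ and $\prod r_k>0$, the product $\Theta=\prod B_k$ converges
to a Blaschke product. Each $K_{B_k}$ is contained in $K_\Theta$, so $D$ is
unbounded. On the other hand, $h\le1$ and $|\Theta'|\le\sum|B_k'|$, whence
\[
\|\Theta'\|^p=\int_\DD h^{p-1}|\Theta'|\dd A\le\sum_k\varepsilon(r_k)<\infty .
\qedhere
\]
\end{proof}

\end{document}
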